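\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\FT}{\mathbf T}
\newcommand{\qaq}{\quad\text{and}\quad}

\begin{document}

\title[Separability of exceptional pseudocyclic schemes]{A sharp bound for the separability number of exceptional pseudocyclic association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large Hollmann, small Hollmann, and Passman schemes are the pseudocyclic association schemes that come from the three exceptional infinite families of $\frac32$-transitive groups. Chen, He, Ponomarenko, and Vasil'ev characterized all but three of them by their $3$-dimensional intersection numbers. We prove that every one of these schemes is determined up to isomorphism by its $2$-dimensional intersection numbers, and that each family contains a scheme for which the dimension cannot be lowered. We also prove that all point extensions of these schemes are schurian and separable, which answers a question of the same authors. The proofs use no computer calculations.
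\end{abstract}

\maketitle

\section{Introduction}

The orbits of a permutation group on ordered pairs of points form a coherent configuration in the sense of D.~Higman~\cite{Hig}; for a transitive group it is an association scheme. A basic problem of the theory is to decide how much numerical information is needed to recover such a configuration. The first candidate is the tensor of intersection numbers, and a configuration determined by this tensor is called separable (the definitions are collected in Section~\ref{sec:pre}).\medskip

For pseudocyclic schemes, which generalize the schemes of Frobenius groups, separability is known when the rank is large enough with respect to the valency~\cite{MP}. Examples outside this range are supplied by the $\frac32$-transitive groups. By the classification in~\cite{LPS}, all but finitely many of these groups are $2$-transitive, Frobenius, one-dimensional affine, or belong to the following list:
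\begin{enumerate}
\item[(1)] $G=\PSL(2,q)$ of degree $q(q-1)/2$, where $q=2^d$ and $d\ge 3$,
\item[(2)] $G=\PGaL(2,q)$ of degree $q(q-1)/2$, where $q=2^d$ and $d\ge3$ is a prime,
\item[(3)] $G\le\AGL(2,q)$ of degree $q^2$, where $q$ is odd and $G$ is generated by the translations and the monomial matrices of determinant $\pm1$.
\end{enumerate}
The schemes of these groups are called the {\it large Hollmann}, {\it small Hollmann}, and {\it Passman} schemes, respectively, after~\cite{Hol} and~\cite{Pas}. All of them are pseudocyclic~\cite{HX,MP}. Following~\cite{CHPV}, we call them {\it exceptional}.\medskip

The separability number $s(\cX)$ of a scheme $\cX$, introduced by S.~Evdokimov and I.~Ponomarenko~\cite{EP}, is the least $m$ such that the $m$-dimensional intersection numbers determine~$\cX$. Upper bounds for it are known, for instance, for cyclotomic schemes~\cite{Pon} and Tatra schemes~\cite{Rya}. The exceptional schemes were studied by G.~Chen, J.~He, I.~Ponomarenko, and A.~Vasil'ev~\cite[Theorems~1.2--1.4]{CHPV}.\footnote{The numbering of statements and subsections of~\cite{CHPV} refers to the arXiv version.} They obtained $s(\cX)\le2$ for the large Hollmann schemes, and $s(\cX)\le3$ for the Passman schemes and for the small Hollmann schemes with $d\ne7,11,13$. To our knowledge, these are the best bounds to date. Our main result lowers both of the latter bounds and removes the restriction on~$d$.

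\begin{theorem}\label{thm:upper}
Let $\cX$ be an exceptional scheme. Then $s(\cX)\le2$.
\end{theorem}

The only stronger uniform statement would be that all exceptional schemes are separable. It is false in each of the three families.

\begin{theorem}\label{thm:lower}
Let $\cX$ be the large Hollmann scheme with $q=8$, the small Hollmann scheme with $q=32$, or the Passman scheme with $q=5$ or $q=9$. Then $s(\cX)=2$.
\end{theorem}

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Its lower bounds come from known constructions, which are credited there. We do not determine for every $q$ which of the values $1$ and $2$ occurs; see Section~\ref{sec:end}.\medskip

Theorem~\ref{thm:upper} follows from a description of the point extensions of~$\cX$. The small Hollmann scheme with $d=3$ is trivial, and we set it aside.

\begin{theorem}\label{thm:ext}
Let $\cX$ be a nontrivial exceptional scheme, and let $G$ be the corresponding group from the above list. Then
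\begin{enumerate}
\item[(1)] $\aut(\cX)=G$ and $\cX_\alpha=\inv(G_\alpha)$ for every point $\alpha$,
\item[(2)] $\cX_\alpha$ is separable for every point $\alpha$,
\item[(3)] every extension of $\cX$ with respect to two or more distinct points is partly regular, and the base number of $\cX$ equals~$3$.
\end{enumerate}
In particular, every extension of $\cX$ with respect to a nonempty set of points is schurian and separable.
\end{theorem}

Thus all exceptional schemes are superschurian, that is, all their point extensions are schurian. For the small Hollmann and Passman schemes this was left open in~\cite[Subsection~6.3]{CHPV}. For the large Hollmann schemes, Theorem~\ref{thm:ext} is essentially~\cite[Theorem~3.2]{CHPV}. We treat them as well, because this takes only a few more lines and covers $q=8$, where the graph used in~\cite[Lemma~3.3]{CHPV} has no edges.\medskip

The bounds $s(\cX)\le 3$ in~\cite{CHPV} rest on an inequality for the indistinguishing number, which controls two point extensions. We compute the one point extension directly. The main case is that of the small Hollmann schemes, whose basis relations record the value of a certain function only up to field automorphisms. In Section~\ref{sec:hol}, we reduce the adjacency algebra of the extension modulo~$2$ and split one of its elements into three Fourier components. After multiplication by a suitable diagonal matrix, two of the components become nilpotent and the third does not, so they can be separated by taking powers. The argument is the same for all primes $d\ge5$. The general idea of studying invariant relations through polynomial functions over a finite field is due to H.~Wielandt~\cite{Wie}. The Passman schemes are treated in Section~\ref{sec:pas}.\medskip

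{\bf Notation.} For relations $r,s$ on a finite set $\Omega$, we write $r^*$ for the converse of~$r$, $r\cdot s$ for the composition, and $\alpha r=\{\beta:(\alpha,\beta)\in r\}$. For $q=2^d$, the trace from $\mF_q$ to $\mF_2$ is denoted by $\Tr$, and its kernel by $\FT_0$. Permutations act on the right.

\section{Coherent configurations}\label{sec:pre}

Our terminology follows the monograph~\cite{CP}, which contains proofs of the general facts recalled in this section.

\subsection{Basic notions}
A {\it coherent configuration} $\cX=(\Omega,S)$ is a partition $S$ of $\Omega\times\Omega$ into {\it basis relations} such that the diagonal is a union of basis relations, $s^*\in S$ for all $s\in S$, and for $r,s,t\in S$ the {\it intersection number} $c_{rs}^t=|\alpha r\cap\beta s^*|$ is the same for all $(\alpha,\beta)\in t$. The basis relation containing $(\alpha,\beta)$ is denoted by $r(\alpha,\beta)$. A {\it relation of} $\cX$ is a union of basis relations. The relations of $\cX$ are closed under Boolean operations, converse, and composition.\medskip

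The basis relations on the diagonal partition $\Omega$ into {\it fibers}, and $\cX$ is a {\it scheme} if there is only one fiber. For $s\in S$, all nonempty sets $\alpha s$ have the same size, the {\it valency} of~$s$. If $s$ and $s^*$ have valency~$1$, then $s$ is a {\it matching}. A nonempty composition of a basis relation and a matching, in either order, is a basis relation. A symmetric scheme is {\it pseudocyclic} if all its irreflexive basis relations have the same valency $k$ and $\sum_{r\in S}c_{rr}^s=k-1$ for each irreflexive $s\in S$.\medskip

The group $\aut(\cX)$ consists of the permutations preserving every basis relation. The orbits of a permutation group $G$ on $\Omega\times\Omega$ form a coherent configuration $\inv(G)$, and configurations of this form are {\it schurian}.

\subsection{Point extensions}
We write $\cX\le\cY$ if every relation of $\cX$ is a relation of $\cY$. The {\it extension} $\cX_{\alpha,\beta,\ldots}$ is the least coherent configuration $\cY\ge\cX$ in which $\{\alpha\},\{\beta\},\ldots$ are fibers. Each set $\alpha s$, $s\in S$, is a union of fibers of $\cX_\alpha$. Moreover, $\aut(\cX_\alpha)=\aut(\cX)_\alpha$, and so $\cX_\alpha\le\inv(H)$ for all $H\le\aut(\cX)_\alpha$. The {\it base number} of $\cX$ is the least number of points for which the extension is discrete, i.e., has only singleton fibers.

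\subsection{Separability}
An {\it algebraic isomorphism} $\varphi$ from $\cX$ to $\cX'=(\Omega',S')$ is a bijection $S\to S'$ preserving the intersection numbers. It extends to all relations and preserves converses, compositions, valencies, fibers and their sizes, and products of adjacency matrices. A mapping $f:\Omega\to\Omega'$ {\it induces} $\varphi$ if
\begin{equation}\label{eq:induce}
r(\alpha^f,\beta^f)=\varphi(r(\alpha,\beta))
\end{equation}
for all $\alpha,\beta\in\Omega$. Such a mapping is injective, and hence bijective. The configuration $\cX$ is {\it separable} if every algebraic isomorphism from it is induced by some mapping.\medskip

The {\it $m$-extension} of $\cX$ is the least coherent configuration on $\Omega^m$ that refines the $m$th Cartesian power of $\cX$ and has the diagonal of $\Omega^m$ as a union of fibers. Its intersection numbers are the {\it $m$-dimensional intersection numbers} of~$\cX$. An algebraic isomorphism is {\it $m$-dimensional} if it extends to a diagonal-preserving algebraic isomorphism of the $m$-extensions. The {\it separability number} $s(\cX)$ is the least $m$ for which all $m$-dimensional algebraic isomorphisms from $\cX$ are induced. Thus $s(\cX)=1$ exactly when $\cX$ is separable. We need only one further property.

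\begin{lemma}[{\cite[Theorem~4.6(1)]{EP}}]\label{lem:EP}
For every coherent configuration $\cX$ and every point $\alpha$, we have $s(\cX)\le s(\cX_\alpha)+1$.
\end{lemma}

\subsection{Partly regular configurations}
A coherent configuration is {\it partly regular} if it has a point $\gamma$ such that $|\gamma s|\le1$ for all basis relations~$s$.

\begin{lemma}[{\cite[Theorem~3.3.19]{CP}}]\label{lem:PR}
A partly regular coherent configuration is schurian and separable.
\end{lemma}

Let $\cY$ be a coherent configuration on $\Omega$. We call $\Theta\subseteq\Omega$ {\it closed} if $\delta\in\Theta$ whenever $\{\delta\}=\delta_1s_1\cap\delta_2s_2$ for some $\delta_1,\delta_2\in\Theta$ and some relations $s_1,s_2$ of~$\cY$; the points and the relations need not be distinct. A pair $(\beta,\gamma)$ {\it generates} $\cY$ if $\Omega$ is the only closed set containing $\beta$ and~$\gamma$.

\begin{lemma}\label{lem:gen}
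Let $\cX=\inv(G)$ be a scheme, and let $(\beta,\gamma)$ generate $\cX_\alpha$. Then
\begin{enumerate}
\item[(1)] every $\cZ\ge\cX_{\alpha,\beta}$ is partly regular, and $\cX_{\alpha,\beta,\gamma}$ is discrete,
\item[(2)] if $\cX_\alpha=\inv(H)$ and $|H|=|G_\alpha|$, then $H=G_\alpha$ and $\aut(\cX)=G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ consist of the points $\delta$ such that $\{\delta\}=\gamma t$ for some relation $t$ of~$\cZ$. It contains $\gamma$, and it contains $\beta$ because $\Omega\times\{\beta\}$ is a relation of~$\cZ$. If $\{\delta_i\}=\gamma t_i$ for $i=1,2$, then
$$
\delta_1s_1\cap\delta_2s_2=\gamma\bigl((t_1\cdot s_1)\cap(t_2\cdot s_2)\bigr).
$$
So $\Theta$ is closed, and $\Theta=\Omega$. Hence $|\gamma s|\le1$ for every basis relation $s$ of~$\cZ$. If $\{\gamma\}$ is a fiber of $\cZ$, this forces all fibers to be singletons, which proves~(1).

In~(2), the group $A=\aut(\cX)_\alpha$ contains $H$ and $G_\alpha$, and it preserves the orbit $(\beta,\gamma)^H$. By~(1), the stabilizer of $(\beta,\gamma)$ in $A$ is trivial. Therefore $|A|\le|H|$, and $A=H=G_\alpha$. Since $G$ is transitive, $\aut(\cX)=G$.
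\end{proof}

\section{Hollmann schemes}\label{sec:hol}

\subsection{General properties}
In this section, $q=2^d$, and $\cX=\inv(G)$ is either the large Hollmann scheme with $d\ge3$ or the small Hollmann scheme with a prime $d\ge5$. We speak of the {\it large case} and the {\it small case}.\medskip

We use the description of H.~Hollmann and Q.~Xiang~\cite[Theorem~2.1 and Section~3]{HX}; see also~\cite[Subsections~3.1 and~5.2]{CHPV}. The points are the vectors $(x,y)\in\mF_q^2$ with $\Tr(xy)=1$. The function
$$
\rho\bigl((x,y),(x',y')\bigr)=(xy'+x'y)^2+(x+x')(y+y')
$$
takes values in $\FT_0$. Two pairs of points lie in the same basis relation if and only if their values of $\rho$ are equal (large case) or conjugate under $\aut(\mF_q)$ (small case).\medskip

It is convenient to move a point to the origin. Take $\mu\in\mF_q$ with $\Tr(\mu)=1$, and write $(x,y)=z+(\mu,\mu)$, where $z=(\xi,\eta)$. The quadratic form $N(z)=\xi\eta+\mu^2(\xi+\eta)^2$ is anisotropic, because $\Tr(\mu^4)=1$. Let $B$ be its polar form. Substitution gives
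$$
\Tr(xy)=\Tr(N(z))+1\qaq\rho(z,w)=N(z+w)+B(z,w)^2.
$$
An anisotropic binary form over $\mF_q$ is isometric to the norm form $z\bar z$ of $\mF_{q^2}$, where $\bar z=z^q$. So from now on
\begin{equation}\label{eq:model}
\Omega=\{z\in\mF_{q^2}:\Tr(z\bar z)=0\},\qquad \rho(z,w)=z\bar z+w\bar w+B+B^2,
\end{equation}
where $B=z\bar w+\bar zw$.\medskip

Set $\Omega^\#=\Omega\setminus\{0\}$, $T=\FT_0\setminus\{0\}$, and $U=\{u\in\mF_{q^2}:u\bar u=1\}$, and fix a generator $\zeta$ of the group $U$, which has order $q+1$. Every point of $\Omega^\#$ has a unique expression $au$ with $a\in T$ and $u\in U$. With a pair $(z,w)=(au,bv)$ we associate the elements
$$
x=u/v\in U\qaq y=x+x^{-1}\in\mF_q.
$$
Then $B=aby$ and $\rho=a^2+b^2+B+B^2$. We call $(a,b,y)$ the {\it triple} of the pair.\medskip

Let $H$ be the group of all permutations $z\mapsto uz^\tau$ of $\Omega$, where $u\in U$, and $\tau$ runs over $\operatorname{Gal}(\mF_{q^2}/\mF_q)$ in the large case and over $\aut(\mF_{q^2})$ in the small case. By~\eqref{eq:model}, $H\le\aut(\cX)_0$. The order of $H$ is $2(q+1)$ or $2d(q+1)$, respectively, so $|H|=|G_0|$. Since $y$ determines $x$ up to inversion, two pairs lie in the same $H$-orbit if and only if their triples are equal (large case) or conjugate under $\aut(\mF_q)$ (small case).

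\begin{theorem}\label{thm:hol}
In both cases, $\cX_0=\inv(H)$.
\end{theorem}

We know that $\cX_0\le\inv(H)$ and that $\{0\}$ is a fiber of~$\cX_0$. So we have to show that each basis relation of $\cX_0$ contained in $\Omega^\#\times\Omega^\#$ lies in one $H$-orbit.

\subsection{Reduction modulo $2$}
Denote by $W$ the set of all $\Omega^\#\times\Omega^\#$ matrices over $\mF_2$ that are constant on the basis relations of~$\cX_0$. It is closed under addition, matrix multiplication, and entrywise multiplication. We specify a matrix by writing its $(au,bv)$-entry as a function of $a$, $b$, and~$x$. Let $\theta:\FT_0\to\mF_2$ be any function, subject in the small case to the condition $\theta(\xi^2)=\theta(\xi)$. Since $\rho(0,au)=a^2$, we have
\begin{equation}\label{eq:theta}
\theta(\rho),\ \theta(a),\ \theta(b)\in W.
\end{equation}

For $T\times T$ matrices $h$ over $\mF_2$ and $f$ over $\mF_q$, define the $\Omega^\#\times\Omega^\#$ matrices
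$$
[h]_0=h(a,b)\qaq[f]_m=\Tr\bigl(f(a,b)(x^m+x^{-m})\bigr),\quad m=1,3.
$$
In the next lemma, $fg$ is the matrix product.

\begin{lemma}\label{lem:modes}
We have $[f]_1[g]_1=[fg]_1$. In the small case, for $m,m'\in\{0,1,3\}$, the product $[f]_m[g]_{m'}$ equals $[fg]_m$ if $m=m'$, and is zero otherwise.
\end{lemma}

\begin{proof}
Since $x^q=x^{-1}$, for $m=1,3$ we have
$$
[f]_m=\sum_{j=0}^{2d-1}f(a,b)^{2^j}x^{2^jm}.
$$
As $q+1$ is odd, the sum $\sum_{v\in U}(u/v)^i(v/u')^{i'}$ equals $(u/u')^i$ if $i\equiv i'\pmod{q+1}$, and is zero otherwise. So it suffices to check that the exponents of $x$ which occur are pairwise distinct modulo $q+1$.

The residues of $2^j$, $0\le j<2d$, are $\pm1,\pm2,\ldots,\pm q/2$, and they are distinct. In the small case, $3$ divides $q+1$, so none of them is $0$ or $3\cdot2^i$. The order of $2$ modulo $(q+1)/3$ divides $2d$. It is not $1$ or $2$, because $(q+1)/3\ge11$, and it is not $d$, because $2^d\equiv-1$. Hence it equals $2d$, and the residues $3\cdot2^j$, $0\le j<2d$, are distinct and nonzero modulo $q+1$.
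\end{proof}

\subsection{Proof of Theorem~\ref{thm:hol}: the large case}
Here each set $aU$, $a\in T$, is a union of fibers of~$\cX_0$. For $a,b\in T$, let $R_{ab}$ be the additive group of all $\lambda\in\mF_q$ such that $W$ contains the matrix equal to $\Tr(\lambda y)$ on $aU\times bU$ and to zero elsewhere. We have
$$
\Tr(\lambda^2\rho)=\Tr(\lambda a)+\Tr(\lambda b)+\Tr\bigl((\lambda^2+\lambda)aby\bigr),
$$
and $\lambda^2+\lambda$ runs over $\FT_0$. So $R_{ab}\supseteq ab\FT_0$ by~\eqref{eq:theta}. Moreover, $R_{ab}R_{bb}\subseteq R_{ab}$ by Lemma~\ref{lem:modes}.

Since $|\FT_0|\ge4$, there is $\lambda\in R_{bb}\setminus\mF_2$. The trace form is nondegenerate, so the hyperplanes $ab\FT_0$ and $\lambda ab\FT_0$ are distinct. Both lie in $R_{ab}$, whence $R_{ab}=\mF_q$. Thus the triple $(a,b,y)$ is constant on each basis relation of $\cX_0$.\qed

\subsection{Proof of Theorem~\ref{thm:hol}: the small case}
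Now $d\ge5$ is a prime. Hence $\FT_0\cap\mF_2=\{0\}$, the trace form is nondegenerate on~$\FT_0$, and every element of $T$ has $d$ distinct conjugates. We begin with two elements of~$W$. Let $V$ be the $T\times3$ matrix with rows $(a,a^2,a^3)$, and set
$$
C=\begin{pmatrix}1&1&1\\1&0&0\\1&0&1\end{pmatrix}.
$$

\begin{lemma}\label{lem:X}
The matrix $X=[\Tr(ab)]_0+[VCV^\top]_1+[a^3b^3]_3$ belongs to $W$.
\end{lemma}

\begin{proof}
The function $\sigma(\xi)=\sum_{0\le i<j<d}\xi^{2^i+2^j}$ maps $\mF_q$ to $\mF_2$ and satisfies
$$
\sigma(\xi^2)=\sigma(\xi)\qaq\sigma(\xi+\eta)=\sigma(\xi)+\sigma(\eta)+\Tr(\xi)\Tr(\eta)+\Tr(\xi\eta).
$$
In particular, $\sigma(a^2+b^2)=\sigma(a)+\sigma(b)+\Tr(ab)$ and $\sigma(B+B^2)=\Tr(B+B^3)$. Therefore,
\begin{align*}
\sigma(\rho)+\sigma(a)+\sigma(b)&=\Tr(ab)+\Tr\bigl((a^2+b^2)(B+B^2)\bigr)+\Tr(B+B^3)\\
&=\Tr(ab)+\Tr\bigl((1+a+b+a^2+b^2)B\bigr)+\Tr(B^3).
\end{align*}
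The left-hand side lies in $W$ by~\eqref{eq:theta}. Substitute $B=aby$ and $y^3=y+x^3+x^{-3}$. The right-hand side becomes $[\Tr(ab)]_0+[f]_1+[a^3b^3]_3$, where
$$
f(a,b)=ab+ab^2+ab^3+a^2b+a^3b+a^3b^3.
$$
This is the $(a,b)$-entry of $VCV^\top$.
\end{proof}

For an $\aut(\mF_q)$-invariant set $\Lambda\subseteq T$, put $\pi_j=\sum_{c\in\Lambda}c^j$. Then $\pi_j$ is the sum of the traces $\Tr(c^j)$ over representatives $c$ of the orbits in~$\Lambda$. Hence $\pi_j\in\mF_2$, $\pi_{2j}=\pi_j$, and $\pi_1=0$.

\begin{lemma}\label{lem:Lambda}
The set $\Lambda$ can be chosen so that $\pi_5=1$, and $\pi_{1+2^k}=0$ for all $k\ne2$ with $1\le k\le(d-1)/2$.
\end{lemma}

\begin{proof}
Note that $2\le(d-1)/2$. It suffices to show that the vectors
$$
\bigl(\Tr(c^{1+2^k})\bigr)_{1\le k\le(d-1)/2},\qquad c\in T,
$$
span $\mF_2^{(d-1)/2}$. Otherwise, some nontrivial combination $\sum_k\varepsilon_k\Tr(\xi^{1+2^k})$ with $\varepsilon_k\in\mF_2$ vanishes on~$\FT_0$. Polarization gives $\Tr(\xi\,p(\eta))=0$ for all $\xi,\eta\in\FT_0$, where
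$$
p(\eta)=\sum_k\varepsilon_k\bigl(\eta^{2^k}+\eta^{2^{d-k}}\bigr).
$$
As $p(\FT_0)\subseteq\FT_0$, the polynomial $p$ vanishes at all $2^{d-1}$ elements of~$\FT_0$. This is impossible, since $p$ is the square of a nonzero polynomial of degree at most $2^{d-2}$.
\end{proof}

Fix such a set $\Lambda$. Let $D$ be the diagonal matrix whose $(au,au)$-entry is $1$ if $a\in\Lambda$ and $0$ otherwise. Since $\Lambda U$ is a union of fibers of $\cX_0$, we have $D\in W$.

\begin{lemma}\label{lem:key}
The matrix $[ab]_1$ belongs to $W$, and $e=\{(au,av):a\in T,\ u,v\in U\}$ is a relation of $\cX_0$.
\end{lemma}

\begin{proof}
We compute $(XD)^kX$ for $k\ge1$. Multiplying $[f]_m$ by $D$ amounts to multiplying $f$ by the diagonal $T\times T$ matrix of the set~$\Lambda$. So by Lemma~\ref{lem:modes}, the three summands of $X$ can be treated separately.

The third summand contributes zero, because $\pi_6=\pi_3=0$. The second one contributes $[V(CM)^kCV^\top]_1$, where
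$$
M=\begin{pmatrix}\pi_2&\pi_3&\pi_4\\\pi_3&\pi_4&\pi_5\\\pi_4&\pi_5&\pi_6\end{pmatrix}
=\begin{pmatrix}0&0&0\\0&0&1\\0&1&0\end{pmatrix}.
$$
Direct multiplication gives
$$
CM=\begin{pmatrix}0&1&1\\0&0&0\\0&1&0\end{pmatrix},\qquad
(CM)^2C=\begin{pmatrix}1&0&0\\0&0&0\\0&0&0\end{pmatrix},\qquad(CM)^3=0.
$$
The first summand contributes $[\Tr(aL^k(b))]_0$, where $L$ is the linear operator on $\FT_0$ given by
$$
L(b)=\sum_{c\in\Lambda}c\Tr(cb)=\sum_{i=0}^{d-1}\pi_{1+2^i}\,b^{2^i}=b^4+b^{2^{d-2}}.
$$
Here we used $\pi_2=0$ and $\pi_{1+2^{d-i}}=\pi_{1+2^i}$. Altogether,
\begin{equation}\label{eq:powers}
(XD)^kX=
\begin{cases}
[\Tr(aL^2(b))]_0+[ab]_1&\text{if }k=2,\\
[\Tr(aL^k(b))]_0&\text{if }k\ge3.
\end{cases}
\end{equation}

If $L(b)=0$, then $b^{16}=b$, so $b\in\mF_2$ and $b=0$. Thus $L$ is invertible; let $l\ge1$ be its order. By~\eqref{eq:powers},
$$
[ab]_1=(XD)^2X+(XD)^{2+l}X\in W.
$$

Next, $L^3$ is invertible and the trace form on $\FT_0$ is nondegenerate. So the rows of $(XD)^3X$ indexed by $au$ and $a'u'$ coincide if and only if $a=a'$. Let $t_0$ and $t_1$ be the sets of positions where this matrix has entries $0$ and $1$. They are relations of~$\cX_0$, and $e$ is the complement of $(t_0\cdot t_1^*)\cup(t_1\cdot t_0^*)$ in $\Omega^\#\times\Omega^\#$.
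\end{proof}

We now finish the proof. The entrywise product of $[ab]_1$ and the adjacency matrix of $e$ is $Z=[g]_1$, where $g$ is the diagonal matrix with $g(a,a)=a^2$. By Lemmas~\ref{lem:key} and~\ref{lem:modes}, the set $W$ contains
$$
Z^k[ab]_1Z^l=[a^{2k+1}b^{2l+1}]_1,\qquad k,l\ge0.
$$
Since $q-1$ is odd, it contains $\Tr(a^ib^jy)$ for all integers $i,j$.

Let $(a,b,y)$ and $(a',b',y')$ be the triples of two pairs from one basis relation of~$\cX_0$. Then
$$
\sum_{k=0}^{d-1}y^{2^k}(a^ib^j)^{2^k}=\sum_{k=0}^{d-1}{y'}^{2^k}({a'}^i{b'}^j)^{2^k},\qquad(i,j)\in\mathbb Z^2.
$$
Each side is a linear combination of $d$ distinct characters of the group $\mathbb Z^2$, because $a$ and $a'$ have $d$ distinct conjugates. Distinct characters are linearly independent. Hence either $y=y'=0$, or the two triples are conjugate.

In particular, the $H$-orbit $t$ of the pair $(a,b\zeta)$ is a basis relation of $\cX_0$. The relation $e\cdot t\cdot e$ consists of all pairs whose triples begin with a conjugate of $(a,b)$. It contains the first of our two pairs, and therefore the second one. So the triples are conjugate also when $y=y'=0$.\qed

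\subsection{Separability of the one point extension}

\begin{proposition}\label{prop:hol}
The configuration $\cX_0$ is separable. For every point $\beta\ne0$, the pair $(\beta,\beta\zeta)$ generates $\cX_0$.
\end{proposition}

\begin{proof}
Fix $a\in T$. By Theorem~\ref{thm:hol}, the orbits
$$
m_b=(a,b)^H,\quad b\in T,\qquad\text{and}\qquad t_j=(a,a\zeta^j)^H,\quad j\in\mathbb Z,
$$
are basis relations of $\cX_0$. All points of $T$ have the same stabilizer in $H$, generated by $z\mapsto\bar z$. Hence $m_b$ is a matching, $t_j=t_{-j}=t_j^*$, and
\begin{equation}\label{eq:circle}
(au)m_b=\{bu\},\qquad(au)t_j=\{au\zeta^j,au\zeta^{-j}\},\qquad u\in U.
\end{equation}

Let $s\mapsto s'$ be an algebraic isomorphism from $\cX_0$. The relation $t_1'$ is symmetric of valency~$2$. Take a walk $(\alpha_i)_{i\in\mathbb Z}$ in $t_1'$ with $\alpha_{i+1}\ne\alpha_{i-1}$ for all~$i$. By~\eqref{eq:circle}, if $(z,w)\in t_j$, then the two $t_1$-neighbors of $w$ can be labeled $w_-$ and $w_+$ so that $(z,w_\pm)\in t_{j\pm1}$. This is a statement about intersection numbers, so it also holds for the primed relations. Induction on $j\ge0$ now gives $(\alpha_i,\alpha_{i+j})\in t_j'$. In particular, $\alpha_{i+q+1}=\alpha_i$.

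Define $(b\zeta^i)^f$ to be the only point of $\alpha_im_b'$. The basis relation containing $(b\zeta^i,c\zeta^j)$ is $m_b^*\cdot t_{j-i}\cdot m_c$, and the image of this pair lies in $(m_b')^*\cdot t_{j-i}'\cdot m_c'$. So~\eqref{eq:induce} holds on $\Omega^\#$. Let $0^f$ be the point of the singleton fiber corresponding to~$\{0\}$. Since $\{0\}\times\Gamma$ is a basis relation for each fiber $\Gamma$, the mapping $f$ induces the given algebraic isomorphism.

For the second statement, choose $a$ so that $\beta\in aU$. By~\eqref{eq:circle},
$$
(\beta\zeta^i)t_1\cap(\beta\zeta^{i-1})t_2=\{\beta\zeta^{i+1}\}.
$$
So a closed set containing $\beta$ and $\beta\zeta$ contains $aU$. It contains $\Omega^\#$ because of the matchings $m_b$, and it contains $0$ because $\Omega\times\{0\}$ is a relation of $\cX_0$.
\end{proof}

\section{Passman schemes}\label{sec:pas}

\subsection{One point extension}
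In this section, $q$ is odd, $\Omega=\mF_q^2$, and $\cX=\inv(G)$ is the Passman scheme. The group $H=G_0$ consists of the monomial matrices of determinant $\pm1$. Its orbits on the nonzero vectors are the sets
$$
\Gamma_c=\{(x,y)\ne0:xy=\pm c\},\qquad c\in\mF_q,
$$
and the irreflexive basis relations of $\cX$ are $s_c=\{(\alpha,\beta):\beta-\alpha\in\Gamma_c\}$. The set $\Delta=\Gamma_0$ consists of the nonzero points of the two coordinate axes. For nonzero $c,\lambda\in\mF_q$, put
$$
m_\lambda=\{(\delta,\lambda\delta):\delta\in\Delta\},\qquad t_c=s_c\cap(\Delta\times\Delta),\qquad p_c=s_0\cap(\Gamma_c\times\Delta),
$$
and let $p$ be the union of the~$p_c$. Thus $(x,y)p=\{(x,0),(0,y)\}$ if $xy\ne0$. From the form of $H$, one reads off its orbits on pairs of nonzero vectors:
\begin{enumerate}
\item[(a)] on $\Delta\times\Delta$, they are the matchings $m_\lambda$ and the relations $t_c$,
\item[(b)] on $\Gamma_c\times\Delta$, $c\ne0$, they are the relations $p_c\cdot m_\lambda$,
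\item[(c)] for $xy\lambda\mu\ne0$, the orbit of $((x,y),(\lambda x,\mu y))$ is determined by $\pm xy$ and the multiset $\{\lambda,\mu\}$.
\end{enumerate}

\begin{theorem}\label{thm:pas}
We have $\cX_0=\inv(H)$, and this configuration is separable. For every point $\beta\ne0$, there is a point $\gamma$ such that $(\beta,\gamma)$ generates $\cX_0$.
\end{theorem}

\begin{proof}
Each $\Gamma_c$ is a fiber of $\cX_0$. So $m_1$, $t_c$, and $p_c$ are relations of $\cX_0$. We claim that
\begin{equation}\label{eq:mlambda}
m_\lambda=(t_1\cdot t_\lambda)\cap(p_1^*\cdot s_{\lambda-1}),\qquad\lambda\ne0,1.
\end{equation}
Indeed, $t_1\cdot t_\lambda$ consists of the pairs $(\delta,\mu\delta)$ with $\delta\in\Delta$ and $\mu=\pm\lambda$. By symmetry, let $\delta=(x,0)$. Then $\delta p_1^*=\{(x,\pm x^{-1})\}$, so $(\delta,\mu\delta)\in p_1^*\cdot s_{\lambda-1}$ if and only if $\mu-1=\pm(\lambda-1)$. As $q$ is odd, the equations $\mu^2=\lambda^2$ and $(\mu-1)^2=(\lambda-1)^2$ hold together exactly when $\mu=\lambda$. This proves~\eqref{eq:mlambda}, and so the orbits in~(a) and~(b) are relations of~$\cX_0$.

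For $\gamma=(x,y)$ and $\tilde\gamma=(\lambda x,\mu y)$ as in~(c), the multiplicity of $\nu$ in $\{\lambda,\mu\}$ equals
\begin{equation}\label{eq:paths}
|m_\nu\cap(\gamma p\times\tilde\gamma p)|.
\end{equation}
This is the $(\gamma,\tilde\gamma)$-entry of the product of the integer adjacency matrices of $p$, $m_\nu$, and~$p^*$. Hence it is constant on the basis relations of $\cX_0$, and the orbits in~(c) are relations of $\cX_0$ as well. Thus $\cX_0=\inv(H)$.\medskip

Let $s\mapsto s'$ be an algebraic isomorphism from $\cX_0$. We construct a mapping $f$ inducing it. Put $e_1=(1,0)$ and $e_2=(0,1)$, choose $(\delta_1,\delta_2)\in t_1'$, and let $(\lambda e_i)^f$ be the only point of $\delta_im_\lambda'$. Since
$$
r(\lambda e_i,\mu e_j)=m_\lambda^*\cdot r(e_i,e_j)\cdot m_\mu,
$$
equality~\eqref{eq:induce} holds on $\Delta\times\Delta$.

Now let $\gamma=(x,y)\in\Gamma_c$ with $c\ne0$. The relation $p_c$ has valency~$2$, the pair $((x,0),(0,y))$ lies in $t_c$, and the intersection number of $p_c^*$, $p_c$, and $t_c$ equals~$1$. So there is a unique point $\gamma^f$ such that
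$$
\gamma^fp_c'=\{(x,0)^f,(0,y)^f\}.
$$
By~(b), equality~\eqref{eq:induce} holds on $\Gamma_c\times\Delta$. For $\gamma,\tilde\gamma$ off the axes, it follows that the numbers~\eqref{eq:paths} coincide with the corresponding numbers for $\gamma^f,\tilde\gamma^f$ and the relations $p',m_\nu'$. These numbers are also preserved by the algebraic isomorphism. By~(c), together with the fibers they determine the basis relation. So~\eqref{eq:induce} holds for $(\gamma,\tilde\gamma)$. Finally, map $0$ to the point of the singleton fiber corresponding to $\{0\}$. This proves separability.\medskip

It remains to find a generating pair. If $\beta\in\Delta$, take $\gamma\in\beta t_1$. If $\beta=(x,y)\in\Gamma_c$ with $c\ne0$, take $\gamma=(x,0)$ and note that $\beta p\cap\gamma t_c=\{(0,y)\}$. In either case, a closed set containing $\beta$ and $\gamma$ meets both axes in nonzero points. It contains $\Delta$ because of the matchings $m_\lambda$. It contains the points off the axes because $(x,0)p^*\cap(0,y)p^*=\{(x,y)\}$, and it contains the singleton fiber $\{0\}$.
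\end{proof}

\subsection{Proof of Theorems~\ref{thm:upper} and~\ref{thm:ext}}
Let $\cX$ be a nontrivial exceptional scheme. Since $G$ is transitive, we may assume that the point $\alpha$, or one of the points defining the extension, is~$0$. Apply Theorem~\ref{thm:hol} and Proposition~\ref{prop:hol} to the Hollmann schemes, and Theorem~\ref{thm:pas} to the Passman schemes. Together with Lemma~\ref{lem:gen}, they give statements~(1) and~(2) of Theorem~\ref{thm:ext}, the partial regularity in~(3), and the bound $3$ for the base number. Every point stabilizer in $H$ is nontrivial, so no two point extension is discrete, and the base number equals~$3$. The last assertion of Theorem~\ref{thm:ext} follows from Lemma~\ref{lem:PR}.

By statement~(2) and Lemma~\ref{lem:EP}, we have $s(\cX)\le2$. The only remaining exceptional scheme is the trivial one of degree~$28$, which is separable. This proves Theorem~\ref{thm:upper}.\qed

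\section{A lower bound for the separability number}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. By Theorem~\ref{thm:upper}, it is enough to show that the four schemes are not separable. We use the equality $\aut(\cX)=G$ from Theorem~\ref{thm:ext}.

\subsection{The Passman schemes with $q=5$ and $q=9$}
The argument is a case of the standard construction of schemes from affine planes; cf.~\cite[Example~2.6.15]{CP}. For these $q$, the mapping $x\mapsto x^{(q-3)/2}$ is additive. So the sets
$$
V_c=\{(x,cx^{(q-3)/2}):x\in\mF_q\},\qquad c\ne0,
$$
are subgroups of $\mF_q^2$. Since $x^{(q-1)/2}=\pm1$ for $x\ne0$, we have $\Gamma_c\cup\{0\}=V_c\cup V_{-c}$. The $V_c$ and the two axes are $q+1$ subgroups of order $q$ with pairwise trivial intersections. Let $E_0,\ldots,E_q$ be the adjacency matrices of the partitions into their cosets. Then $E_i^2=qE_i$, and $E_iE_j$ is the all-ones matrix for $i\ne j$. The irreflexive basis relations of $\cX$ have adjacency matrices $E_i+E_j-2I$, where $\{i,j\}$ runs over a partition of the indices into pairs. These facts determine the intersection numbers.

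The cyclotomic scheme $\cX'$ over $\mF_{q^2}$ defined by the multiplicative subgroup of order $2(q-1)$ has the same description, with the one-dimensional $\mF_q$-subspaces as the subgroups. So $\cX$ and $\cX'$ are algebraically isomorphic. A point stabilizer in $\aut(\cX')$ contains an element of order $2(q-1)\ge8$. In $H$, however, the order of a diagonal matrix divides $q-1$, and that of an antidiagonal matrix divides~$4$. Thus $\cX$ and $\cX'$ are not isomorphic.

\subsection{The small Hollmann scheme with $q=32$}
This scheme is symmetric and pseudocyclic~\cite{HX}, and it has three irreflexive basis relations $s_1,s_2,s_3$ of valency $k=165$. The parameters of such schemes have a cyclic symmetry, which goes back to R.~Mathon~\cite{Mat}. We recall the proof. The number $[ijl]=c_{s_is_j}^{s_l}$ is symmetric in its three indices. Put $x_{ij}=[iij]$ and $m=k-[123]$. For $\{i,j,l\}=\{1,2,3\}$, counting neighbors and using pseudocyclicity gives
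$$
x_{ij}+x_{ji}=m\qaq[iii]+x_{ij}+x_{il}=k-1=[iii]+x_{ji}+x_{li}.
$$
Hence $x_{ij}+x_{il}=m$. It follows that $x_{12}=x_{23}=x_{31}$, $x_{21}=x_{32}=x_{13}$, and $[iii]=k-1-m$. So the cycle $(s_1,s_2,s_3)$ is an algebraic automorphism of~$\cX$.

Suppose that it is induced by a permutation $f$. Then $f$ normalizes $\aut(\cX)=\PGaL(2,32)$, and hence its socle $\PSL(2,32)$. All automorphisms of the socle are induced by~$G$. The centralizer of the socle in the symmetric group is trivial, because the socle is transitive and its point stabilizer fixes only one point. Therefore $f\in G$, and $f$ fixes each $s_i$, a contradiction.

\subsection{The large Hollmann scheme with $q=8$}
Two nonisomorphic schemes with these parameters are known from the work of Mathon and Hollmann; see~\cite{vD}. They were obtained as fusions of one coherent configuration with seven fibers in~\cite{KMPWZ}. We give a short proof based on that idea.\medskip

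Let $P$ be a Sylow $2$-subgroup of $G=\PSL(2,8)$, and put $P^\#=P\setminus\{1\}$. The group $P$ is elementary abelian of order~$8$, it is the centralizer of each $t\in P^\#$, and $N_G(P)/P$ is a group of order~$7$ acting regularly on $P^\#$. A point stabilizer in $G$ is dihedral of order~$18$, and a two point stabilizer has order~$2$. The $63$ involutions of $G$ are conjugate, so each of them fixes $28\cdot9/63=4$ points. Consequently, the fixed point sets $\Delta_t$, $t\in P^\#$, are the orbits of~$P$, and $\Delta_t\cong P/\langle t\rangle$. The basis relations of $\cY=\inv(P)$ in $\Delta_t\times\Delta_u$ are indexed by $P/\langle t,u\rangle$. There are four of valency~$1$ if $t=u$, and two of valency~$2$ otherwise.

\begin{lemma}\label{lem:seven}
Let $s$ be a basis relation of $\cX$. Then each nonempty relation $s\cap(\Delta_t\times\Delta_u)$ is a basis relation of $\cY$. If $s$ is irreflexive, then the pairs $\{t,u\}$ for which this intersection is empty form a $7$-cycle on $P^\#$.
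\end{lemma}

\begin{proof}
Let $\alpha\in\Delta_t$, and let $\beta,\beta'$ be distinct points of $\alpha s\cap\Delta_u$. Some involution $g$ of the dihedral group $G_\alpha$ interchanges them. It normalizes $G_{\beta,\beta'}=\langle u\rangle$, so $g\in P\cap G_\alpha=\langle t\rangle$. This proves the first statement.

Since $\cX$ has rank~$4$, an irreflexive $s$ has valency $1$ on $\Delta_t\times\Delta_t$. Its total valency is~$9$, so it misses $\Delta_t\times\Delta_u$ for exactly two elements~$u$. The resulting graph is $2$-regular and invariant under $N_G(P)$, and hence is a $7$-cycle.
\end{proof}

Let $E$ be a family of $2$-subsets of $P^\#$ such that each subgroup of order $4$ contains an even number of members of~$E$. There are $4^7$ such families. Let $\varphi_E$ interchange the two basis relations of $\cY$ in $\Delta_t\times\Delta_u$ whenever $\{t,u\}\in E$, and fix all other basis relations.

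Let $K$ be the group of permutations that act on each $\Delta_t$ as some element $h_t\in P$. Such a permutation fixes the basis relations in $\Delta_t\times\Delta_t$, and it interchanges the two in $\Delta_t\times\Delta_u$ exactly when $h_th_u\notin\langle t,u\rangle$. Consider distinct $t,u,v\in P^\#$, and let $h_u=h_v=1$. If $t,u,v$ are independent, then $h_t=v$ gives an interchange for $\{t,u\}$ alone. If $v=tu$, then any $h_t\notin\langle t,u\rangle$ gives interchanges for $\{t,u\}$ and $\{t,v\}$ alone. Thus on any three fibers, $\varphi_E$ is induced by an element of~$K$. A nonzero intersection number involves at most three fibers, so $\varphi_E$ is an algebraic automorphism of~$\cY$.

We have $|K|=4^7$, and the subgroup $P$ of $K$ fixes all basis relations of $\cY$. Hence some $\varphi=\varphi_E$ is not induced by an element of~$K$. The relations $\varphi(s)$, where $s$ runs over the basis relations of $\cX$, form a $P$-invariant scheme $\cX'$, and $s\mapsto\varphi(s)$ is an algebraic isomorphism from $\cX$ to~$\cX'$.\medskip

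Suppose that it is induced by a permutation $f$. Then $P\le\aut(\cX')=f^{-1}Gf$. We are free to replace $f$ by $gf$ with $g\in G$, so by Sylow's theorem we may assume that $f$ normalizes~$P$. Since $\varphi$ preserves each set $\Delta_t\times\Delta_u$, the automorphism of $P$ induced by $f$ preserves the $7$-cycle of Lemma~\ref{lem:seven}. The automorphisms of $P$ with this property form a subgroup of the dihedral group of order $14$ containing $N_G(P)/P$. This subgroup has order~$7$, because the normalizer of a subgroup of order $7$ in $\GL(3,2)$ has order~$21$.

After one more replacement, we may therefore assume that $f$ centralizes~$P$. Then $f$ preserves every $\Delta_t$, and $f\in K$ because $P$ induces a regular abelian group on~$\Delta_t$. By Lemma~\ref{lem:seven}, every basis relation of $\cY$ has the form $s\cap(\Delta_t\times\Delta_u)$. So $f$ induces $\varphi$, contrary to the choice of~$\varphi$. This completes the proof of Theorem~\ref{thm:lower}.\qed

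\section{Concluding remarks and open problems}\label{sec:end}

\subsection{Exact values}
The problem of finding $s(\cX)$ for every exceptional scheme was posed in~\cite[Subsection~6.2]{CHPV}. Theorem~\ref{thm:upper} reduces it to deciding whether $\cX$ is separable, and Theorem~\ref{thm:lower} settles four cases. These cases also show that the remark made there on separability for small $q$ needs a qualification. All three constructions in Section~\ref{sec:lower} depend on $q$ being small, and we do not know whether infinitely many exceptional schemes are nonseparable.

\subsection{Composite degree}
For composite $d$, one can still consider the scheme of any group between $\PSL(2,2^d)$ and $\PGaL(2,2^d)$ in the action of degree $2^{d-1}(2^d-1)$. Our proof in the small case uses the absence of intermediate subfields. It would be interesting to know for which of these groups the one point extension is schurian and separable.

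\end{document}
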